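# Stability of Sparse Predator–Prey Random Matrices: The Spectral Edge via Self-Avoiding Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random matrix supported on an Erdős–Rényi graph of fixed mean degree has a norm that diverges with its size. Using the cavity method, Mambuca, Cammarota and Neri [21] predicted that the real part of its leading eigenvalue nevertheless has a finite limit when every edge is a predator–prey interaction. They also gave a criterion for the location of the spectral edge. Rigorous edge results at fixed degree do not cover this model, in which the two entries on each edge are coupled.

We prove the prediction for every mean degree $c>1$ and for symmetric, absolutely continuous weights of finite variance. The largest real part converges in law to the maximum of a deterministic edge and of outliers created by a Poisson family of short cycles. These outliers are the only eigenvalues in the part of the right half-plane where the cavity recursion is stable, and eigenvalues accumulate along its entire boundary in that half-plane. This gives a sharp stability threshold for sparse food webs, which agrees with the Allesina–Tang criterion as $c\to\infty$. The upper bound uses an approximate inverse built from self-avoiding paths and matching polynomials. The lower bound uses Montel's theorem and requires no least singular value estimate.

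## 1 Introduction

An equilibrium of a dynamical system is linearly stable when all eigenvalues of its Jacobian have negative real part. May [23] modelled the Jacobian of an ecosystem by $A-xI$, where $A$ is random and $x$ measures self-regulation. If each species has $c\gg1$ interactions of variance $\sigma^2$, stability requires $x>\sigma\sqrt c$. Allesina and Tang [3] considered predator–prey interactions, for which $A_{uv}A_{vu}<0$, and obtained the threshold $\sigma\sqrt c\,(1+\tau)$, where $\tau$ is the correlation of opposite entries.

At fixed $c$ the signs matter much more. The graph then contains stars of unbounded size, and a large star with $A_{uv}A_{vu}>0$ has a large real eigenvalue. A predator–prey tree, by contrast, has purely imaginary spectrum. Mambuca, Cammarota and Neri [21] predicted that this protection survives on sparse random graphs, so that the leading eigenvalue has a finite limiting real part. They called this *absolute stability*. They located the edge by a linear stability analysis of the cavity equations and attributed the remaining fluctuations to short cycles. The prediction was extended to random diagonals and row scalings in [28, 15]. To our knowledge it has remained unproved, and [15] notes the lack of rigorous results on the cavity criterion.

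Our contributions are the following.

1. *Limit law.* We identify the limiting distribution of the largest real part (Theorem 1.3) and deduce a sharp stability threshold (Corollary 1.4).
2. *Stable region.* Where the cavity recursion is stable, the eigenvalues converge to an explicit random set generated by short cycles (Theorem 1.7).
3. *Boundary.* Every boundary point of this region in the open right half-plane attracts eigenvalues (Theorem 1.8).
4. *Large degree.* The edge is asymptotic to the Allesina–Tang value (Proposition 1.5).

Norm bounds cannot give these results, since the largest eigenvalue of $A+A^*$ diverges. We use the signs instead. They confine all ratios of matching polynomials to a half-disc, whatever the degrees and weights.

### 1.1 Antagonistic matrices and the cavity recursion

**Definition 1.1 (Sparse antagonistic matrix).** Fix $c>1$ and let $G_n\sim\mathbb G(n,c/n)$. Mark each edge $uv$ with an independent copy $(A_{uv},A_{vu})$ of a real pair $(a,b)$, and set the other entries of $A$ to zero. Independently, give the vertices i.i.d. marks $(X_v,D_v)$. Put
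$$M_n=\operatorname{diag}(X_v)\,\bigl(A-\operatorname{diag}(D_v)\bigr).$$

**Assumption 1.2.** The pair $(a,b)$ has a density on $\mathbb R^2$, satisfies $ab<0$ and $\sigma^2:=\mathbb Ea^2<\infty$, and has the same law as $(b,a)$ and $(-a,-b)$. The vertex marks satisfy $X_v>0$, $D_v\ge0$ and $X_v^{-1}+D_v\ge1$.

This assumption is in force throughout. The case $X_v=1$, $D_v=0$ contains the Erdős–Rényi antagonistic ensemble of [21]. The cases $X_v=1$ and $D_v=1$ give, respectively, the interaction-like and Jacobian-like ensembles of [28].

Let $\mathbb H=\{\operatorname{Re}z>0\}$ and $\Pi_\eta=\{\operatorname{Re}z\ge\eta\}$, and write
$$t_{uv}=-A_{uv}A_{vu}>0,\qquad \zeta_v(z)=z/X_v+D_v .$$
For $0<\eta\le1$ we have $\operatorname{Re}\zeta_v\ge\eta$ on $\Pi_\eta$.

Let $\mathcal T$ be a Galton–Watson tree with Poisson$(c)$ offspring, root $o$, and marks as above. The *cavity recursion* is
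$$g_v(z)=\Bigl(\zeta_v(z)+\sum_{u\text{ child of }v}t_{vu}\,g_u(z)\Bigr)^{-1}.\tag{1.1}$$
Its solution on $\mathbb H$ is constructed in Lemma 2.3. For a vertex $v$ with ancestral line $o=v_0,\dots,v_k=v$, the Green function of the tree is
$$\Gamma_v=g_{v_0}\prod_{i=1}^kA_{v_{i-1}v_i}\,g_{v_i}.$$
For $z\in\mathbb H$ and $0\le s\le2$, define
$$Z_k(z,s)=\mathbb E\sum_{|v|=k-1}|\Gamma_v(z)|^s,\qquad \varphi(z,s)=\lim_{k\to\infty}\frac{\log Z_k(z,s)}k,\qquad \gamma(z)=\inf_{0<s\le2}\frac{\varphi(z,s)}s .$$
The *stable region* and the *edge* are
$$\Omega=\{z\in\mathbb H:\gamma(z)<0\},\qquad \lambda_\star=\sup\bigl(\{0\}\cup\{\operatorname{Re}z:z\in\mathbb H\setminus\Omega\}\bigr).\tag{1.2}$$

**Cycles.** Take a marked cycle $C=v_1\cdots v_k$, and root an independent copy of $\mathcal T$ at each $v_i$. Let $g^{(i)}$ be the root value of (1.1) in that copy. Define the holomorphic function
$$h_C(z)=\frac{\prod_iA_{v_iv_{i+1}}+\prod_iA_{v_{i+1}v_i}}{\sum_{\mathcal M}\prod_{e\in\mathcal M}t_e\prod_{v_i\text{ unmatched}}g^{(i)}(z)^{-1}},\tag{1.3}$$
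where $\mathcal M$ runs over the matchings of $C$. Let $\mathcal C$ contain, independently for each $k\ge3$, a Poisson$(c^k/2k)$ number of independent cycles of this kind. The *outlier set* is
$$\mathcal O=\{z\in\Omega:\ h_C(z)=1\text{ for some }C\in\mathcal C\}.$$

### 1.2 Limit law for the leading eigenvalue

Let $\alpha(M)$ be the positive part of the largest real part of an eigenvalue of $M$. When $D_v=0$ the trace vanishes, so taking the positive part changes nothing.

**Theorem 1.3 (Leading eigenvalue).** *The edge $\lambda_\star$ is finite, and $\alpha(M_n)$ converges in law to the almost surely finite variable*
$$\alpha_\infty=\sup\bigl(\{\lambda_\star\}\cup\operatorname{Re}\mathcal O\bigr).$$
*Let $q_k(x)$ be the probability that $1-h_C$ has a zero in $\{\operatorname{Re}z>x\}$ for a cycle $C$ of length $k$. Then*
$$\mathbb P(\alpha_\infty\le x)=\exp\Bigl(-\sum_{k\ge3}\frac{c^k}{2k}\,q_k(x)\Bigr)\qquad(x\ge\lambda_\star),$$
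*and the series converges for $x>\lambda_\star$.*

**Corollary 1.4 (Stability threshold).** *For $x>0$, let $P_n(x)$ be the probability that all eigenvalues of $M_n-xI$ have negative real part. Then $P_n(x)\to0$ if $x<\lambda_\star$, and $\liminf_nP_n(x)>0$ if $x>\lambda_\star$. Moreover, $\liminf_nP_n(x)\to1$ as $x\to\infty$.*

**Proposition 1.5 (Large mean degree).** *Let $X_v=1$, $D_v=0$ and $\tau=\mathbb E[ab]/\sigma^2$. Then $\lambda_\star\le\sigma\sqrt c$ for all $c>1$, and $\lambda_\star/\sqrt c\to\sigma(1+\tau)>0$ as $c\to\infty$.*

**Remark 1.6 (Comparison with previous results).** Theorem 1.3 proves the absolute stability predicted in [21, 28] on Erdős–Rényi graphs, including the role of short cycles. The closest rigorous results concern the directed Erdős–Rényi graph, where the modulus of the second eigenvalue tends to $\sqrt c$. The upper bound is due to Bordenave, Coste and Nadakuditi [8] and Coste [12], and the lower bound to Coste and Zhu [13]. On the directed tree all $t_{uv}$ vanish, so (1.1) reduces to $g_v=1/z$. Here $g_v$ is random, the factors of $\Gamma_v$ are dependent, and there is no rotational symmetry.

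### 1.3 Eigenvalues in the stable region and on its boundary

Theorem 1.3 follows from two finer statements. Call a closed set $S\subset\mathbb C$ *admissible* if $S\subset\Omega\cap\Pi_\eta$ for some $\eta>0$. It may be unbounded.

**Theorem 1.7 (Stable region).** *The matrices $M_n$ and the family $\mathcal C$ can be coupled so that the following holds for every admissible $S$ and every $\varepsilon>0$. The set $\mathcal O\cap S$ is almost surely finite. With high probability, every eigenvalue of $M_n$ in $S$ is within $\varepsilon$ of $\mathcal O$, and every point of $\mathcal O\cap S$ is within $\varepsilon$ of an eigenvalue.*

**Theorem 1.8 (Boundary).** *Every open disc centered at a point of $\partial\Omega\cap\mathbb H$ contains an eigenvalue of $M_n$ with high probability.*

**Remark 1.9 (The cavity criterion).** In [21, 15], a point is declared to lie outside the bulk when the linear recursion $\delta_v=|g_v|^2\sum_uA_{vu}^2\delta_u$ drives perturbations to zero. Start it from $\delta_v=1$ at depth $d$. The proof of (3.2) gives $\mathbb E\delta_o^{s/2}\le\kappa_+Z_{d-1}(z,s)$ for a constant $\kappa_+$. Hence $\delta_o\to0$ almost surely as $d\to\infty$ if $\gamma(z)<0$. If $\gamma(z)>0$, Lemma 2.5 shows that $\delta_o$ is not tight. Thus the cavity criterion is correct when stability is understood in distribution.

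### 1.4 Related literature

**Random matrices in ecology.** See [4] for a mathematical survey. The stability of predator–prey trees belongs to the theory of sign stability [25]. The non-Hermitian cavity method was introduced in [27] and is reviewed in [24].

**Edges at bounded degree.** Besides [8, 12, 13], Bordenave and Zhu [11] prove a second eigenvalue lower bound for the directed configuration model. For Hermitian matrices, the Ihara–Bass formula converts nonbacktracking estimates into edge bounds [5]. Lemma 2.2 plays that role here. Matrices counting self-avoiding paths were used by Massoulié [22], and nonbacktracking paths at bounded degree were analyzed in [9].

**Matching polynomials and normal families.** Lemma 2.1 is the half-plane property of Heilmann and Lieb [18], and path expansions for matching polynomials go back to Godsil [16]. The continuation argument in Lemma 2.3 is of the kind used in [10]. Deducing decay of correlations from the absence of zeros through Montel's theorem is an idea from the study of partition functions [7, 26].

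**Fractional moments on trees.** Fractional moments of Green functions originate in [1]. The function $\varphi$ is the analogue of the free energy function of Aizenman and Warzel [2]. The minimization defining $\gamma$ is familiar from directed polymers [14], and the end of the proof of Lemma 2.5 follows the embedding method of Biggins [6].

### 1.5 Organization

Section 2 proves the theorems from a deterministic identity and four probabilistic estimates. Section 3 establishes these estimates, and Section 4 lists open questions. Appendix A proves Proposition 1.5. Appendix B contains two auxiliary lemmas.

### 1.6 Notation

For a finite marked graph, put $L(z)=\operatorname{diag}(\zeta_v(z))-A$ and $R(z)=L(z)^{-1}$. The eigenvalues of $M_n$ are the zeros of $\det L$. We write $|v|$ for depth in a rooted tree, and
$$\mathbb D_\eta=\{\xi\in\mathbb C:\operatorname{Re}\xi\ge0,\ |\xi|\le1/\eta\}.$$
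The operator norm is $\|\cdot\|$, the Euclidean norm of an array is $\|\cdot\|_2$, and $\|f\|_S=\sup_{z\in S}\|f(z)\|_2$. The letter $K$ denotes constants that may change from line to line.

## 2 Proofs of Main Results

The argument has two layers.

- *Deterministic layer.* A sum over self-avoiding paths inverts $L(z)$, up to terms indexed by long paths and by paths that close a cycle.
- *Probabilistic layer.* In $\Omega$, only short cycles survive among these terms. Where $\gamma>0$, the tree amplifies small off-diagonal resolvent entries, and this rules out eigenvalue-free discs that cross $\partial\Omega$.

### 2.1 Matching polynomials and an approximate inverse

For a finite marked graph $G$ with complex vertex weights $\zeta_v$, let
$$\mu_G=\sum_{\mathcal M}\prod_{e\in\mathcal M}t_e\prod_{v\text{ unmatched}}\zeta_v,\qquad g_{G,v}=\frac{\mu_{G-v}}{\mu_G},$$
where the sum runs over the matchings of $G$.

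**Lemma 2.1 (Half-plane property).** *If $\operatorname{Re}\zeta_v\ge\eta>0$ for all $v$, then $\mu_G\ne0$ and*
$$g_{G,v}=\Bigl(\zeta_v+\sum_{u\sim v}t_{uv}\,g_{G-v,u}\Bigr)^{-1}\in\mathbb D_\eta,\qquad |g_{G,v}|\ge\Bigl(|\zeta_v|+\eta^{-1}\sum_{u\sim v}t_{uv}\Bigr)^{-1}.\tag{2.1}$$

*Proof.* Splitting the matchings according to the partner of $v$ gives
$$\mu_G=\zeta_v\mu_{G-v}+\sum_{u\sim v}t_{uv}\mu_{G-u-v}.\tag{2.2}$$
By induction on the number of vertices, $\mu_G/\mu_{G-v}$ has real part at least $\eta$. All assertions follow. ∎

For a vertex set $P$, the ratio $\mu_{G-P}/\mu_G$ is a product of $|P|$ factors of the form (2.1). The vertices of $P$ may be deleted *in any order*, and we use this freedom repeatedly.

All paths below are oriented and self-avoiding. A *lasso* from $u$ to $v$ is an oriented cycle from $u$ to $u$, of length at least three, followed by a possibly trivial path from $u$ to $v$ that meets the cycle only at $u$. The *size* of a path or lasso $p$ is its number of distinct vertices. Its weight is
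$$w(p)=A(p)\,\mu_{G-p}/\mu_G,$$
where $A(p)$ is the product of the entries of $A$ along $p$.

Fix $\ell\ge3$, and define the following sums of weights.

- $Q_{uv}$ is the sum over paths from $u$ to $v$ of size at most $\ell$.
- $F_{uv}$ is the sum over lassos from $u$ to $v$ of size at most $\ell$.
- $B^+_{uxv}$ is the sum over paths from $x$ to $v$ of size $\ell+1$ whose second vertex is $u$.
- $B^-_{uxv}$ is the sum over paths from $x$ to $v$ of size $\ell$ that avoid $u$.

Put $B_{uv}=\sum_xA_{ux}(B^+_{uxv}-B^-_{uxv})$. Let $F_m$ be the part of $F$ coming from lassos of size at most $m$.

**Lemma 2.2 (Approximate inverse).** *Under the hypothesis of Lemma 2.1,*
$$LQ=I-F+B.\tag{2.3}$$
*In particular, on a finite tree $(L^{-1})_{uv}=w(p)$, where $p$ is the path from $u$ to $v$.*

*Proof.* Expand $(LQ)_{uv}=\zeta_uQ_{uv}-\sum_xA_{ux}Q_{xv}$. A path from a neighbor $x$ of $u$ either avoids $u$, has $u$ as its second vertex, or visits $u$ later. The last case contributes $-F_{uv}$.

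Group the other terms by the resulting path $p$ from $u$ to $v$, of size $j$. Apart from the common factor $A(p)/\mu_G$, they are
$$\mathbf 1_{j\le\ell}\,\zeta_u\mu_{G-p}+\mathbf 1_{j\le\ell-1}\sum_{x\sim u,\ x\notin p}t_{ux}\mu_{G-p-x}-\mathbf 1_{2\le j\le\ell+1}\,\mu_{G-(p\setminus u)}.$$
Apply (2.2) at $u$ in the graph $G-(p\setminus u)$. The case $j=1$ gives $I$, and the cases $2\le j\le\ell-1$ give zero. The cases $j=\ell$ and $j=\ell+1$ give the terms with $B^+$ and $B^-$, respectively. On a tree, $F=B=0$ when $\ell$ is large. ∎

### 2.2 Probabilistic estimates

The four statements below are proved in Section 3. A *boundary condition* at depth $r\ge1$ assigns a constant $\xi_v\in\mathbb D_\eta$ to each vertex of that depth. Running (1.1) towards the root defines $g_v^\xi$.

**Lemma 2.3 (Loss of memory).** *Almost surely, (1.1) has a holomorphic solution on $\mathbb H$ such that, for each $0<\eta\le1$, $\sup_\xi|g_o^\xi-g_o|\to0$ locally uniformly as $r\to\infty$.*

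**Lemma 2.4 (Growth exponent).** *The limit $\varphi$ exists and is continuous on $\mathbb H\times[0,2]$, with $\varphi(z,0)=\log c$. The function $\gamma$ is continuous and subharmonic. For every $\eta>0$, the set $\Pi_\eta\setminus\Omega$ is compact.*

Given $z\in\mathbb H$, take $\eta=\min(1,\operatorname{Re}z)$. For $|v|=d$, define
$$\omega(v)=\inf_\xi\Bigl|\prod_{i=0}^{d-1}g^\xi_{v_i}(z)\,A_{v_iv_{i+1}}\Bigr|>0,\tag{2.4}$$
where $\xi$ ranges over boundary conditions at depth $d$.

**Lemma 2.5 (Amplification).** *If $\gamma(z)>0$, there is $c_0>0$ such that, for every $K$, some depth $d$ satisfies*
$$\mathbb P\Bigl(\sum_{|v|=d}\min(1,\omega(v)^2)\ge K\Bigr)\ge c_0 .$$

**Proposition 2.6 (Path sums).** *Let $S$ be admissible, and apply Lemma 2.2 to $G_n$ with $\ell=\lceil K_0\log n\rceil$, where $K_0=K_0(S)$ is sufficiently large.*

1. *$\|B\|_S\to0$ in probability.*
2. *The variables $\|F_m\|_S$ are tight in $(m,n)$. As $m\to\infty$, $\|F-F_m\|_S\to0$ in probability, uniformly in $n$.*
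3. *The row norm $\|Q_{1\bullet}\|_S$ is tight. For each fixed $m$, so is the maximum of $\|Q_{u\bullet}\|_S$ over vertices $u$ on cycles of length at most $m$.*
4. *Almost surely, only finitely many $C\in\mathcal C$ satisfy $\sup_S|h_C|\ge1/2$.*

### 2.3 Proof of Theorem 1.7

*Step 1: Coupling the cycles.* For a cycle $C$ of $G_n$, let $h_C$ be the sum of the weights of its two orientations, viewed as lassos. For fixed $m$ and $r$, the cycles of length at most $m$, with their marked $r$-neighborhoods, converge in total variation to those of $\mathcal C$. This is the standard Poisson limit for short cycles; see [20].

Expand $\mu_{G_n-C}/\mu_{G_n}$ by (2.1). The rest of the graph enters only through boundary conditions at distance $r$ from $C$. By Lemma 2.3, their effect vanishes on compact sets as $r\to\infty$. For large $|z|$, all these functions are uniformly small on $\Pi_\eta$, because
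$$|g_{G,v}(z)|^{-1}\ge|z|/X_v-\eta^{-1}\sum_{u\sim v}t_{uv}.\tag{2.5}$$

By Skorokhod's theorem, we may therefore assume the following almost surely. For each $k$ and all large $n$, the $k$-cycles of $G_n$ correspond bijectively to those of $\mathcal C$, and the functions $h_C$ converge uniformly on every $\Pi_\eta$.

Each $1-h_C$ is holomorphic and tends to one at infinity in $\Pi_\eta$. Proposition 2.6(4) thus shows that $\mathcal O\cap S$ is finite.

*Step 2: Inverting the short-cycle part.* With high probability, every connected subgraph of $G_n$ on at most $2m$ vertices has at most one cycle. A lasso of size at most $m$ that ends on a cycle of length at most $m$ is then that cycle itself. Hence $F_me_u=h_Ce_u$ whenever $u$ lies on such a cycle $C$. The rows of $F_m$ at all other vertices vanish.

Let $H$ be diagonal, with entry $h_C$ on each such cycle and zero elsewhere. Direct multiplication gives
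$$(I-F_m)^{-1}=I+(I-H)^{-1}F_m\tag{2.6}$$
whenever $I-H$ is invertible.

*Step 3: Excluding other eigenvalues.* Let $S_\varepsilon=\{z\in S:\operatorname{dist}(z,\mathcal O)\ge\varepsilon\}$. By Proposition 2.6(4), there is a random $\delta>0$ such that $|1-h_C|\ge2\delta$ on $S_\varepsilon$ for all $C\in\mathcal C$. For fixed $m$, Step 1 and (2.6) give, with high probability,
$$\sup_{S_\varepsilon}\|(I-F_m)^{-1}\|\le1+\delta^{-1}\|F_m\|_S .$$
The right side is tight in $(m,n)$. By Proposition 2.6(1)–(2) and a Neumann series, $I-F+B$ is invertible on $S_\varepsilon$ with high probability, and
$$\sup_{S_\varepsilon}\bigl\|(I-F+B)^{-1}-(I-F_m)^{-1}\bigr\|\to0\tag{2.7}$$
in probability as $n\to\infty$ and then $m\to\infty$. By (2.3), there is no eigenvalue in $S_\varepsilon$, and $R=Q(I-F+B)^{-1}$ there.

*Step 4: Producing the outliers.* By Lemma 2.4, a small closed neighborhood $S'$ of $S$ is admissible. Let $z_0\in\mathcal O\cap S$, with $h_C(z_0)=1$. With probability tending to one as $\rho\downarrow0$, the circles $|z-z_0|=\rho$ lie in $S'_\rho$ for all such $z_0$. Fix a small $\rho<\varepsilon$.

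Choose $u$ on the cycle of $G_n$ corresponding to $C$. Apply (2.7) to $S'_\rho$, and use $Q_{uu}=g_{G_n,u}$ and Proposition 2.6(3). Uniformly on the circle,
$$R_{uu}(z)-\frac{g_{G_n,u}(z)}{1-h_C(z)}\to0\quad\text{in probability}.$$
The numerator is holomorphic and zero-free, and by (2.1) its reciprocal is bounded in probability on the circle. With high probability, $R_{uu}$ therefore has the same winding number as $1/(1-h_C)$, which is negative. So $R_{uu}$ has a pole inside the circle, and this pole is an eigenvalue. ∎

We record a consequence. Write $\Delta_{ij}=R_{ij}-\mathbf 1_{i=j}\,g_{G_n,i}$.

**Lemma 2.7 (Resolvent at typical vertices).** *For almost every $z\in\Omega$ and all fixed $i,j$, $\Delta_{ij}(z)\to0$ in probability.*

*Proof.* The set $\mathcal O$ is countable, so $\mathbb P(z\in\mathcal O)=0$ for almost every $z$. For such $z$, Step 3 with $S=\{z\}$ shows that $\|(I-F+B)^{-1}\|$ is tight. Now write
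$$R=Q+Q(I-F+B)^{-1}(F-B).$$
The norms $\|F-B\|_2$ and $\|Q_{i\bullet}\|_2$ are tight. By exchangeability of the vertices, $\|(F-B)e_j\|_2\to0$ in probability, and $Q_{ij}\to0$ in probability for $j\ne i$. Finally, $Q_{ii}=g_{G_n,i}$. ∎

### 2.4 Proof of Theorem 1.8

Let $U$ be a disc centered at $z_0\in\partial\Omega\cap\mathbb H$. We may assume that $\overline U\subset\mathbb H$. Call a marked graph *free* if its matrix has no eigenvalue in $U$. Suppose that $\mathbb P(G_n\text{ is free})\to p_0>0$ along a subsequence, and work along it.

*Step 1: An unstable point of $U$.* We have $\gamma(z_0)=0$, and $\gamma$ takes negative values in $U$. By the maximum principle, $\gamma>0$ on a nonempty open subset of $U$.

Call $z$ *generic* if, on every finite graph with independent marks, almost surely $L(z)$ is invertible and $R_{uv}(z)\neq0$ for all connected $u,v$. If $u,v$ are at distance $d$, the coefficient of $z^{-d-1}$ in $R_{uv}$ at infinity is $\sum_pA(p)\prod_{x\in p}X_x$, summed over geodesics. It is almost surely nonzero, because the edge marks have densities. By Fubini's theorem, almost every $z$ is generic. Fix a generic $z_*\in U$ with $\gamma(z_*)>0$.

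*Step 2: Continuing Lemma 2.7 to $z_*$.* We claim that, for all $N$ and $\varepsilon>0$,
$$\liminf_n\mathbb P\Bigl(\max_{i,j\le N}|\Delta_{ij}(z_*)|\le\varepsilon\Bigr)\ge p_0 .\tag{2.8}$$
Form $G_n^+$ by adding two vertices $x,x'$ and the edges $xx',x1,\dots,xN$, all with fresh marks. Isolated vertices have no eigenvalues in $\mathbb H$, so Lemma B.1 gives $\mathbb P(G_n^+\text{ is free})\to p_0$.

Put $a_i=A_{xi}$, $b_i=A_{ix}$ and $t=t_{xx'}$. A Schur complement yields
$$\det L^+=(t-f)\det L,\qquad f=\zeta_{x'}\Bigl(\sum_{i,j\le N}a_iR_{ij}b_j-\zeta_x\Bigr).$$
The rational function $f$ does not depend on $t$. If $G_n^+$ is free, then $f$ omits the value $t$ on $U$.

Fix $\delta_0>0$ and condition on everything except the marks of $xx'$. With probability at least $p_0-\delta_0-o(1)$, the conditional probability that $G_n^+$ is free is at least $\delta_0$. The law of $t$ is atomless. On this event, $f$ therefore omits three values in $[0,1/\delta]$ at mutual distance at least $\delta$, where $\delta>0$ depends only on $\delta_0$.

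Define $f_0$ like $f$, with $\mathbf 1_{i=j}\,g_{G_n,i}$ in place of $R_{ij}$. It is holomorphic on $U$, the variable $\sup_U|f_0|$ is tight, and
$$f-f_0=\zeta_{x'}\sum_{i,j\le N}a_i\Delta_{ij}b_j .$$
By Lemma 2.7, this difference tends to zero in probability at each point of some sequence of distinct points converging in $U\cap\Omega$. Apply Lemma B.2 and let $\delta_0\downarrow0$. Since $|\zeta_{x'}(z_*)|$ is bounded below, we obtain
$$\liminf_n\mathbb P\Bigl(\Bigl|\sum_{i,j\le N}a_i\Delta_{ij}(z_*)b_j\Bigr|\le\varepsilon'\Bigr)\ge p_0\quad\text{for every }\varepsilon'>0 .$$

The vector $(a_i,b_i)_{i\le N}$ has a density and is independent of $\Delta$. A nonzero bilinear form in it is almost surely nonzero. By compactness, $\mathbb P(|\sum a_iY_{ij}b_j|\le\varepsilon')\to0$ as $\varepsilon'\downarrow0$, uniformly over complex matrices $Y$ with $\max|Y_{ij}|\ge\varepsilon$. This proves (2.8).

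*Step 3: Most pairs decouple.* From now on $z=z_*$. Call an ordered pair $i\ne j$ *$\varepsilon$-bad* if $\max(|\Delta_{ij}|,|\Delta_{ii}|)>\varepsilon$. Suppose more than an $\varepsilon$ fraction of the pairs are $\varepsilon$-bad. Then $N$ uniformly chosen vertices contain no such pair with probability at most $(1-\varepsilon)^{\lfloor N/2\rfloor}+o(1)$.

The bound (2.8) does not depend on $N$. There is therefore a sequence $\varepsilon_n\to0$ such that, with probability at least $p_0-o(1)$,
$$\text{the fraction of }\varepsilon_n\text{-bad pairs is at most }\varepsilon_n .\tag{2.9}$$
By Lemma B.1, the same holds for $\mathbb G(n-k,c/n)$ for each fixed $k$, with the fraction bounded by $2\varepsilon_n$.

*Step 4: Exploring one neighborhood.* Fix a large $m$ and put $u=m+2$. Exchangeability gives
$$\mathbb P\Bigl(|R_{1u}|>\max_{2\le j\le m+1}|R_{ju}|\Bigr)\le\frac1{m+1}.\tag{2.10}$$
We will bound the left side below by a constant independent of $m$.

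Choose $d$ from Lemma 2.5 with $K=32m$. Let $\mathcal I$ be the set of vertices at distance less than $d$ from vertex 1, and reveal all edges meeting $\mathcal I$. With high probability they form a tree $T$ avoiding $2,\dots,m+2$. This tree converges in total variation to the first $d$ generations of $\mathcal T$. Write $\partial T$ for its vertices of depth $d$. With probability at least $c_0-o(1)$,
$$\sum_{v\in\partial T}\min(1,\omega(v)^2)\ge32m .\tag{2.11}$$

Condition on $T$, on the vertex marks in $\mathcal I$, and on the edge marks of $T$ up to a common sign for the two entries on each last edge. These signs are independent and uniform, and they do not affect $\omega$. By Fatou's lemma, it suffices to treat fixed data satisfying (2.11).

The graph $G^-=G_n-\mathcal I$ has law $\mathbb G(n-|\mathcal I|,c/n)$. Up to an error $o(1)$ in total variation, the vertices of $\partial T$ and $2,\dots,m+2$ are independent uniform vertices of the unlabelled graph $G^-$. Let $R^-$ be its resolvent and put $y_v=R^-_{vu}$.

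Since $c>1$, there is $\beta>0$ such that $G^-$ has a component of size at least $\beta n$ with high probability. With probability at least $p_0\beta-o(1)$, the graph $G^-$ has the property in Step 3 and $u$ lies in such a component. Condition on such $G^-$ and $u$.

By genericity, at least a $\beta$ fraction of the $y_v$ are nonzero. Assume $1/(2m)\le\beta$, and let $y_*>0$ be the largest number such that $|y_v|\ge y_*$ for at least a $1/(2m)$ fraction of the vertices. Consider the events
$$\max_{2\le j\le m+1}|y_j|\le y_*,\qquad \sum_{v\in\partial T}\omega(v)^2|y_v|^2\ge8y_*^2 .\tag{2.12}$$
For independent uniform vertices, the first has probability at least $1/2$, by a union bound. For the second, the variable $\sum_v\min(1,\omega(v)^2)\mathbf 1_{|y_v|\ge y_*}$ has mean at least 16 and variance at most its mean. By Chebyshev's inequality, it is at least 8 with probability at least $3/4$.

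Thus (2.12) has probability at least $3/8-o(1)$. By Step 3, we may also assume that
$$R^-_{vv'}=\mathbf 1_{v=v'}\,\xi_v+o(1)\quad\text{for }v,v'\in\partial T\cup\{2,\dots,m+1\},\qquad \xi_v:=g_{G^-,v}\in\mathbb D_\eta .\tag{2.13}$$

*Step 5: Contradiction.* Let $\mathcal J=\mathcal I^c$ and $x=Re_u$. The equation $Lx=e_u$ reads
$$\bigl(L_{\mathcal{II}}-A_{\mathcal{IJ}}R^-A_{\mathcal{JI}}\bigr)x_{\mathcal I}=A_{\mathcal{IJ}}\,y,\qquad x_{\mathcal J}=y+R^-A_{\mathcal{JI}}\,x_{\mathcal I}.$$
By (2.13), the matrix in parentheses differs by $o(1)$ from the matrix of the tree on $\mathcal I$ with boundary condition $\xi$. The inverse of the latter is given by Lemma 2.2 and is bounded uniformly in $\xi$. Hence
$$R_{1u}=\sum_{v\in\partial T}\bigl(\widehat W_v+o(1)\bigr)y_v,\qquad R_{ju}=y_j+o(1)\max_{v\in\partial T}|y_v|\quad(2\le j\le m+1),$$
where $\widehat W_v=\prod_{i<d}g^\xi_{v_i}A_{v_iv_{i+1}}$ satisfies $|\widehat W_v|\ge\omega(v)$.

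Put $\Theta^2=\sum_v|\widehat W_vy_v|^2\ge8y_*^2$. Both error terms are $o(\Theta)$, because $\min_v\omega(v)>0$ is fixed.

Each $\widehat W_v$ carries its own uniform sign, so the fourth absolute moment of $\sum_v\widehat W_vy_v$ is at most $3\Theta^4$. By the Paley–Zygmund inequality, this sum has modulus at least $\Theta/\sqrt2$ with probability at least $1/12$. On the other hand, $|y_j|\le\Theta/\sqrt8$ for $2\le j\le m+1$.

The left side of (2.10) is therefore at least $c_0p_0\beta/32-o(1)$. This is impossible for large $m$. ∎

### 2.5 Proof of Theorem 1.3

Lemma 2.4 shows that $\lambda_\star<\infty$. For $\varepsilon>0$, the half-plane $\Pi_{\lambda_\star+\varepsilon}$ is admissible, so it contains finitely many points of $\mathcal O$. In the coupling of Theorem 1.7, with high probability $\alpha(M_n)\le\alpha_\infty+\varepsilon$, and $\alpha(M_n)\ge\operatorname{Re}z-\varepsilon$ for each of these points $z$.

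If $\lambda_\star>0$, the supremum in (1.2) is attained, necessarily at a point of $\partial\Omega\cap\mathbb H$. Theorem 1.8 then gives $\alpha(M_n)\ge\lambda_\star-\varepsilon$ with high probability. If $\lambda_\star=0$, this bound is trivial. Thus $\alpha(M_n)\to\alpha_\infty$ in probability.

For $x\ge\lambda_\star$, the number of cycles that contribute an outlier with real part above $x$ is Poisson with mean $\sum_kc^kq_k(x)/2k$. For $x>\lambda_\star$ this number is finite, by Proposition 2.6(4). This proves the formula. Corollary 1.4 follows from the portmanteau theorem. ∎

## 3 Tree Estimates and Path Enumeration

The factors of a path weight depend on one another and on the whole graph. We remove this dependence by first deleting a few *separator* vertices. By Lemma 2.1, each separator costs a bounded factor, and the blocks between separators can then be estimated separately. Throughout this section $0<\eta\le1$.

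### 3.1 Step 1: Loss of memory

*Proof of Lemma 2.3.* Let $\operatorname{Re}z\ge x\ge1$. For two boundary conditions at depth $r$, (1.1) gives
$$|g_v^\xi-g_v^{\xi'}|\le\zeta_v(x)^{-2}\sum_ut_{vu}\,|g_u^\xi-g_u^{\xi'}|.$$
Iterating, $\sup_{z\in\Pi_x}\sup_{\xi,\xi'}|g_o^\xi-g_o^{\xi'}|$ is bounded by a variable of mean
$$(2/\eta)\bigl(c\,\mathbb Et\,\mathbb E\zeta_o(x)^{-2}\bigr)^r .$$
Here $\mathbb Et\le\sigma^2$, and $\mathbb E\zeta_o(x)^{-2}\to0$ as $x\to\infty$. For large $x$, the supremum therefore tends to zero almost surely.

The differences $g_o^\xi-g_o^{\xi'}$ are holomorphic and locally uniformly bounded on $\mathbb H$. By Vitali's theorem, they tend to zero locally uniformly, for any choice of $\xi,\xi'$ at each depth.

For $z\in\Pi_\eta$, the zero boundary condition at a depth $r'>r$ induces values in $\mathbb D_\eta$ at depth $r$. The solutions with zero boundary condition thus form a locally uniformly Cauchy sequence. Their limit is the required solution. ∎

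### 3.2 Step 2: Separators on the tree

Take a marked path $v_1,\dots,v_k$, and root an independent copy of $\mathcal T$ at each vertex, with root values $g^{(i)}$. Put
$$\chi_k=g^{(k)},\qquad \chi_i=\bigl(1/g^{(i)}+t_{v_iv_{i+1}}\chi_{i+1}\bigr)^{-1},\qquad W_k=\prod_{i<k}A_{v_iv_{i+1}}\prod_{i\le k}\chi_i .\tag{3.1}$$
The many-to-one formula for Poisson offspring gives $Z_k=c^{k-1}\mathbb E|W_k|^s$. The product $\prod_i\chi_i$ is the reciprocal of the matching polynomial of the path with vertex weights $1/g^{(i)}$.

Impose a boundary condition at depth $r$ in each attached tree, obtaining $\chi_i^\xi$. Define $\overline W_{k,r}$ and $\underline W_{k,r}$ by replacing each $|\chi_i|$ in $|W_k|$ with $\sup_\xi|\chi_i^\xi|$ and $\inf_\xi|\chi_i^\xi|$, respectively. By Lemma 2.3, both converge almost surely to $|W_k|$ as $r\to\infty$. On $\Pi_\eta$, both are at most $\eta^{-k}\prod_i|A_{v_iv_{i+1}}|$.

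Set $\kappa_+=c^2(1+\sigma^2)^2\eta^{-2}$. For $0<s\le2$, call $V\subset\Pi_\eta$ *$s$-good* if
$$\kappa_+c^{k-1}\,\mathbb E\sup_V\overline W_{k,r}^{\,s}<1\quad\text{for some }k,r .$$
By (2.5) and dominated convergence, the set $V_\infty=\Pi_\eta\cap\{|z|\ge Y\}$ is $1$-good for large $Y$, with $k=r=1$.

*Proof of Lemma 2.4.* In a path with $k+l+1$ vertices, delete $v_{k+1}$ first. The two remaining paths give independent copies of $W_k$ and $W_l$. The bounds (2.1) for the first factor involve only the marks of $v_{k+1}$ and of its incident edges, which are independent of these copies. Hence
$$\kappa_-Z_kZ_l\le Z_{k+l+1}\le\kappa_+Z_kZ_l .\tag{3.2}$$
Here $\kappa_->0$ is any lower bound for
$$c^2\,\mathbb E\Bigl[|A_{v_kv_{k+1}}A_{v_{k+1}v_{k+2}}|^s\Bigl(|\zeta_{v_{k+1}}|+\eta^{-1}\sum_{u\sim v_{k+1}}t_{uv_{k+1}}\Bigr)^{-s}\Bigr],$$
and it can be chosen uniformly for $s\in[0,2]$ and $z$ in a compact set. By Fekete's lemma, $\varphi$ exists and
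$$\kappa_-Z_k\le e^{(k+1)\varphi}\le\kappa_+Z_k .\tag{3.3}$$

Each $Z_k$ is continuous by dominated convergence, so $\varphi$ is continuous. Since $\varphi(z,0)=\log c>0$, the infimum defining $\gamma$ is locally a minimum over an interval $[s_0,2]$ with $s_0>0$. Thus $\gamma$ is continuous. By (3.3), good sets lie in $\Omega$. Applying this to $V_\infty$ shows that $\Pi_\eta\setminus\Omega$ is compact.

It remains to prove subharmonicity. Let $\langle\cdot\rangle$ denote the average over a small circle centered at $z_0$. Choose a piecewise constant $s(z)\in(0,2]$ on the circle with $\varphi(z,s(z))/s(z)\le\gamma(z)+\varepsilon$. Define $\bar s\in(0,2]$ by $1/\bar s=\langle1/s\rangle$.

The function $W_k$ is holomorphic and zero-free, so $\log|W_k(z_0)|=\langle\log|W_k|\rangle$. The generalized Hölder inequality gives
$$\frac1{\bar s}\log\mathbb E|W_k(z_0)|^{\bar s}\le\Bigl\langle\frac1s\log\mathbb E|W_k|^s\Bigr\rangle .$$
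Add $(k-1)(\log c)/\bar s$ to both sides, divide by $k$, and use (3.3). This yields $\gamma(z_0)\le\langle\gamma\rangle+\varepsilon$. ∎

We also note that *every point of $\Omega$ with real part greater than $\eta$ is the center of a good disc*. Indeed, if $\varphi(z,s)<0$, then $\kappa_+Z_k<1$ for large $k$. By dominated convergence, it suffices to take $r$ large and then the disc small.

### 3.3 Step 3: One path in the finite graph

**Lemma 3.1 (Planted path).** *Let $V$ be $s$-good. There is $\theta<1$ with the following property. Fix $K_0$ and $k_0$. Let $p$ be a path in $[n]$ of size $m\le K_0\log n+2$, and let $\mathcal E$ be a set of at most $k_0$ other pairs. Then*
$$\mathbb E\Bigl[\sup_V|w(p)|^s\Bigm|p\cup\mathcal E\subset G_n,\ \text{marks on }\mathcal E\Bigr]\le K(\theta/c)^m ,$$
*where $K$ does not depend on $n$, $m$, $p$, $\mathcal E$ or the marks on $\mathcal E$.*

*Proof.* Take $k,r$ from the definition of goodness. Define $\theta_0<1$ by
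$$\theta_0^{k+1}=\kappa_+c^{k-1}\mathbb E\sup_V\overline W_{k,r}^{\,s},$$
and fix $\theta\in(\theta_0,1)$. We may assume that $n$ is large.

*Exploration.* Realize the conditioned graph as $G'\cup p\cup\mathcal E$, where $G'$ is an independent copy of $G_n$ and the marks of $p\cup\mathcal E$ take precedence. Explore $G'$ breadth first, to depth $r$, from all vertices of $p$ at once. This gives a forest of $m$ trees with $N$ vertices in total. Call an edge of $G'$ *surplus* if it joins two forest vertices and is not a forest edge.

Comparison with a branching process gives $\mathbb EN^j\le K_jm^j$ for every $j$. Given the forest, the number of surplus edges is dominated by a binomial variable with parameters $N^2$ and $c/n$. For each fixed $J$, the event
$$\mathcal G=\{N\le n^{1/3},\text{ and there are at most }J\text{ surplus edges}\}$$
therefore satisfies $\mathbb P(\mathcal G^c)\le Kn^{-J/3}$.

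Consider a given ordered forest with $N\le n^{1/3}$ vertices. At each step of the exploration, the prescribed number $j$ of children occurs with probability at most $(c^j/j!)\,e^{-c+cN/n}$. The probability of the forest is thus at most $e^{cN^2/n}\le2$ times its probability under independent Poisson Galton–Watson trees.

*Blocks.* Divide $p$ into $\lfloor m/(k+1)\rfloor$ groups, each consisting of a block of $k$ consecutive vertices followed by one separator. The remaining vertices are also separators. In $\mu_{G-p}/\mu_G$, delete the separators first, at a cost of at most $1/\eta$ each. Then delete the blocks, each in its natural order.

Call a block *spoiled* if its trees contain an endpoint of a surplus edge or of an edge of $\mathcal E$. For an unspoiled block, (2.1) agrees with the tree recursion down to depth $r$, where the values lie in $\mathbb D_\eta$. Its vertices and internal edges therefore contribute at most its own $\overline W_{k,r}$. For a spoiled block, bound each vertex factor by $1/\eta$.

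*Summation.* On $\mathcal G$, at most $2J+2k_0$ blocks are spoiled. Sum over the possible sets of spoiled blocks, and pass to independent Poisson trees. The block bounds become independent. Each unspoiled group, including the two path edges at its separator, contributes at most
$$(1+\sigma^2)^2\eta^{-2}\,\mathbb E\sup_V\overline W_{k,r}^{\,s}=(\theta_0/c)^{k+1}.$$
The expectation on $\mathcal G$ is thus at most $Km^{2J+2k_0}(\theta_0/c)^m\le K(\theta/c)^m$.

On $\mathcal G^c$, use $|w(p)|\le\eta^{-m}|A(p)|$. The marks of $p$ are independent of $\mathcal G$, so this event contributes at most $Kn^{-J/3}\bigl((1+\sigma^2)\eta^{-2}\bigr)^m$. This is at most $K(\theta/c)^m$ if $J$ is large in terms of $K_0$. ∎

### 3.4 Step 4: Summation over paths and lassos

*Proof of Proposition 2.6.* Choose $\eta$ with $S\subset\Pi_{2\eta}$. Cover $S$ by $V_\infty$ and finitely many discs $V'$ whose doubles $V$ are good. For the unbounded piece, put $V'=V=V_\infty$ and $s=1$. It suffices to treat one piece.

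Let $f(z)$ be an array whose entries are signed sums of weights of paths or lassos from a family $\mathcal P$ determined by the unmarked graph. Suppose that each member occurs in at most $N_0$ entries, and that at most two terms of any entry share an edge set. We claim that
$$\mathbb E\|f\|_{V'}^s\le8N_0\,\mathbb E\sum_{p\in\mathcal P}\sup_V|w(p)|^s .\tag{3.4}$$

For $V_\infty$, this is the triangle inequality. For a disc, multiply the two marks of each edge by an independent uniform sign. This preserves the law and all matching polynomials, and it makes weights with different edge sets orthogonal. Since $\|f\|_2^2$ is subharmonic, its supremum on $V'$ is at most four times its average on $V$. Averaging over the signs gives
$$\mathbb E_{\rm signs}\|f\|_{V'}^2\le8N_0\sum_{p\in\mathcal P}\sup_V|w(p)|^2 .$$
Concavity and subadditivity of $x\mapsto x^{s/2}$ now give (3.4).

We estimate the sum in (3.4) by Lemma 3.1, for each size $j\le\ell+1$.

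*Paths.* The expected number of paths of size $j$ from vertex 1 is at most $c^{j-1}$, so they contribute at most $K\theta^j$. This proves that $\|Q_{1\bullet}\|_{V'}$ is tight.

For the array $B^+-B^-$, take $N_0=n$ and sum over starting points. For large $K_0$,
$$\mathbb E\|B^+-B^-\|_{V'}^s\le Kn^2\theta^\ell\le Kn^{-2}.$$
Hence $n\|B^+-B^-\|_{V'}$ is tight. Since $\|B\|_2\le\|A\|_2\|B^+-B^-\|_2$ and $\mathbb E\|A\|_2^2\le c\sigma^2n$, part (1) follows.

*Lassos.* The expected number of lassos of size $j$ is at most $jc^j$. Removing the first edge $ux$ of a lasso leaves a path $p$ with the same vertex set, and the lasso has weight $A_{ux}w(p)$. By Lemma 3.1 with $\mathcal E=\{ux\}$, lassos of size $j$ contribute at most $Kj\theta^j$. Summing over $j\le m$ and over $j>m$ proves (2).

The same estimate bounds $\mathbb E\sum_{|C|=j}\sup_V|h_C|^s$ in $G_n$. By Fatou's lemma, it passes to $\mathcal C$ under the coupling of Section 2.3, whose construction uses only Lemma 2.3. Summing over $j$ proves (4).

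*Paths starting on a cycle.* Fix a cycle length $k$. Suppose that a path of size $j$ meets a $k$-cycle in $i\ge1$ vertices. There are at most $k!\,j^kn^{k+j-i}$ such pairs. The path contains at most $i-1$ edges of the cycle, so their union has at least $k+j-i$ edges. The expected number of pairs is therefore at most $Kj^kc^j$.

Apply Lemma 3.1, with $\mathcal E$ the set of cycle edges outside the path. The contribution is at most $Kj^k\theta^j$, which is summable. This completes (3). ∎

### 3.5 Step 5: Amplification in the unstable region

*Proof of Lemma 2.5.* The hypothesis gives $\min_{s\in[0,2]}\varphi(z,s)>0$. By (3.3), we can choose $k$ with $\kappa_-Z_k\ge3$ for all $s\in[0,2]$. By dominated convergence, we can then choose $r$ with
$$\kappa_-c^{k-1}\mathbb E\underline W_{k,r}^{\,s}\ge2\quad\text{for all }s\in[0,2].$$

Let $d_0=j(k+1)+r$, and apply the many-to-one formula to (2.4) at depth $d_0$. Divide $v_0,\dots,v_{d_0-1}$ into $j$ blocks of size $k$, with $j-1$ separators between them, followed by a tail of $r+1$ vertices. Delete the separators and the tail first, using the lower bound in (2.1).

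The trees attached to block vertices are cut at depth greater than $r$. Each block therefore contributes at least its $\underline W_{k,r}$, whatever the boundary condition. The bounds for the blocks, the separators and the tail are independent. Thus
$$\mathbb E\sum_{|v|=d_0}\omega(v)^s\ge c_12^j\qquad(0\le s\le2),$$
where $c_1>0$ does not depend on $j$ or $s$. Fix $j$ with $c_12^j>2$.

Regard the vertices at depths $d_0,2d_0,\dots$ as the generations of a branching process. Give each step the weight (2.4), computed in the subtree of its initial vertex. These subtrees are independent. A boundary condition at a later generation induces one at each earlier generation, so $\omega(v)$ is at least the product of the step weights leading to $v$.

Keep only the steps whose weights lie in a large compact subinterval of $(0,\infty)$. For the retained steps, $\psi(s)=\log\mathbb E\sum\omega^s$ is smooth, convex, and positive on $[0,2]$.

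Let $s_*$ minimize $\psi$ on $[0,2]$, and put $\vartheta=\psi'(s_*)$ and $\vartheta_-=\max(-\vartheta,0)$. Whether $s_*$ is interior or an endpoint, $s_*\vartheta=-2\vartheta_-$. Tilt the steps by $\omega^{s_*}$, so that their logarithms have mean $\vartheta$. By the central limit theorem, a sum of $i$ such logarithms lies in $[i\vartheta,i\vartheta+\sqrt i]$ with probability at least $c_2>0$ for large $i$. The expected number of particles in generation $i$ with product weight at least $x:=e^{-i\vartheta_-}$ is therefore
$$\nu\ge c_2\exp\bigl(i\psi(s_*)+2i\vartheta_--2\sqrt i\bigr).$$
Fix $i$ so large that $\nu>x^{-2}\ge1$.

Repeating this selection every $i$ generations gives a supercritical Galton–Watson process with mean $\nu$ and finite variance. By the Paley–Zygmund inequality, its generation $l$ has at least $\nu^l/2$ members with probability at least some $c_0>0$ independent of $l$. On this event, at depth $d=lid_0$,
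$$\sum_{|v|=d}\min(1,\omega(v)^2)\ge\tfrac12(\nu x^2)^l .$$
The right side tends to infinity with $l$. ∎

## 4 Future Directions

**Oscillations.** It is also predicted in [21] that the rightmost point of the bulk is non-real at small $c$ and real above a critical degree. Theorems 1.7 and 1.8 turn this into a question about the shape of $\Omega$, which we do not settle. We also do not show that eigenvalues fill the whole set $\{\gamma>0\}$.

**Unequal gains and losses.** The symmetry $(a,b)\sim(-a,-b)$, which holds in [21, 28, 15], gives the orthogonality in (3.4). Without it, the mean of the weights may create further outliers.

**Other degree distributions.** The analysis in [21] includes graphs with prescribed degrees. Extending our proofs to them would require new versions of the exploration and planting arguments.

## Appendix A. Large Mean Degree

*Proof of Proposition 1.5.* Here $|\chi_i|\le1/\operatorname{Re}z$, so $e^{\varphi(z,2)}\le c\sigma^2/(\operatorname{Re}z)^2$. This gives $\lambda_\star\le\sigma\sqrt c$.

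Put $\bar t=\mathbb Et$. Since $(a,b)$ has a density, $\bar t<\sigma^2$, and $x_\star:=\sigma-\bar t/\sigma=\sigma(1+\tau)$ is positive. For $x\in\mathbb H$, let $\mathfrak m(x)$ be the solution of $\mathfrak m=(x+\bar t\,\mathfrak m)^{-1}$ with positive real part. The rescaled variable $\tilde g(x)=\sqrt c\,g_o(\sqrt c\,x)$ satisfies $\tilde g=(x+c^{-1}\sum_ut_{ou}\tilde g_u)^{-1}$. Therefore
$$\mathbb E|\tilde g-\mathfrak m|\le(\operatorname{Re}x)^{-2}\Bigl(\bar t\,\mathbb E|\tilde g-\mathfrak m|+|\mathfrak m|\,\mathbb E\Bigl|c^{-1}\sum_ut_{ou}-\bar t\Bigr|\Bigr).$$
The last expectation tends to zero by the law of large numbers. Hence $\tilde g\to\mathfrak m$ in probability when $(\operatorname{Re}x)^2>\bar t$. By Vitali's theorem, the convergence holds locally uniformly on $\mathbb H$. Also, $\tilde g\to0$ in probability when $|x|\to\infty$ with $\operatorname{Re}x$ bounded away from zero. We set $\mathfrak m(\infty)=0$.

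*Upper bound.* Fix $x_0>x_\star$. For $x\in\Pi_{x_0}$, (3.1) bounds $\sqrt c\,|\chi_i|$ by a function of the $i$-th tree and the $i$-th edge alone. Consequently,
$$e^{\varphi(\sqrt c\,x,2)}\le\mathbb E\Bigl[a^2\min\Bigl\{x_0^{-1},\bigl(|\tilde g|^{-1}-t/(cx_0)\bigr)_+^{-1}\Bigr\}^2\Bigr],$$
where $t=-ab$ and $(a,b)$ is independent of $\tilde g$. Along any sequence with $c\to\infty$ and $x$ converging in $\Pi_{x_0}\cup\{\infty\}$, the right side tends to $\sigma^2|\mathfrak m|^2$.

This limit is less than one. Otherwise $|\mathfrak m|\ge1/\sigma$, and
$$\operatorname{Re}x=\operatorname{Re}\mathfrak m\,\bigl(|\mathfrak m|^{-2}-\bar t\bigr)\le|\mathfrak m|^{-1}-\bar t\,|\mathfrak m|\le x_\star .$$
Hence $\lambda_\star\le\sqrt c\,x_0$ for large $c$.

*Lower bound.* For real $0<x<x_\star$, we have $\mathfrak m(x)>1/\sigma$, and all $\chi_i$ are positive. By (3.1),
$$e^{\varphi(\sqrt c\,x,s)}\ge c^{1-s/2}\,\mathbb E\Bigl[|a|^s\bigl(\tilde g^{-1}+t/(cx)\bigr)^{-s}\Bigr].$$
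The expectation converges to $\mathfrak m(x)^s\mathbb E|a|^s$, uniformly on $[0,2]$. This limit is positive everywhere and exceeds one near $s=2$. Away from $s=2$, the factor $c^{1-s/2}$ diverges. Thus $\gamma(\sqrt c\,x)>0$ and $\lambda_\star\ge\sqrt c\,x$ for large $c$. ∎

## Appendix B. Technical Lemmas

**Lemma B.1 (Planting).** *Fix $k$ and $N$. After a uniform relabelling, the union of $G_n$ with $k$ isolated vertices is within $o(1)$ of $G_{n+k}$ in total variation. Likewise, the graph $G_n^+$ of Section 2.4 is within $o(1)$ of $G_{n+2}$. Both statements remain true if the edge probability is changed by $O(n^{-2})$.*

*Proof.* The marks are conditionally i.i.d., so it suffices to compare unmarked graphs. Changing the edge probability by $O(n^{-2})$ changes the mean of the binomial number of edges by $O(1)$, while its variance has order $n$. This costs $o(1)$ in total variation.

Each relabelled graph has density $Y/\mathbb EY$ with respect to the Erdős–Rényi law on its vertex set with the same edge probability. In the first case, $Y$ counts ordered $k$-tuples of distinct isolated vertices. In the second, it counts ordered adjacent pairs with degrees $N+1$ and $1$. The law of large numbers for local counts [19], together with the first moment, gives $Y/\mathbb EY\to1$ in probability. Convergence in $L^1$ follows from Scheffé's lemma. ∎

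**Lemma B.2 (Continuation with omitted values).** *Let $U$ be a disc and $z_*\in U$, and let $z_1,z_2,\dots$ be distinct points converging in $U$. For all $\delta,\varepsilon>0$, there are $J$ and $\varepsilon'>0$ with the following property. Suppose that $f$ is meromorphic on $U$ and omits three values in $[0,1/\delta]$ at mutual distance at least $\delta$. Suppose that $f_0$ is holomorphic on $U$ with $|f_0|\le1/\delta$. If $|f(z_j)-f_0(z_j)|\le\varepsilon'$ for all $j\le J$, then $|f(z_*)-f_0(z_*)|\le\varepsilon$.*

*Proof.* Montel's theorem [17] states that the meromorphic functions on $U$ omitting $0,1,\infty$ form a normal family for the spherical metric. The Möbius maps sending the allowed triples to $0,1,\infty$ form a compact family. Hence the functions $f$ in the statement form a normal family, and so do the bounded functions $f_0$.

If the lemma failed, a sequence of counterexamples with $J\to\infty$ and $\varepsilon'\to0$ would have a subsequential limit $(f,f_0)$. The two limits would agree at every $z_j$ and differ at $z_*$. This contradicts the identity theorem. ∎
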